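\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\srees}{\mathcal{R}_s}

\title{A Product Formula for Symbolic Powers of Fermat Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Fermat ideal $I$ defines a configuration of $n^2+3$ points in the projective plane. Nagel and Seceleanu proved that its symbolic Rees algebra is Noetherian, by showing that $I^{(nk)}=(I^{(n)})^k$ for $n\ge3$. We give a short, elementary proof of both statements. It rests on a factorization of certain fat point ideals, which is obtained by dividing by one polynomial at a time. The same step yields the minimal generators and minimal free resolutions of these ideals, and a variant of it covers the case $n=2$.
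\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $n\ge 2$ and a field $K$ in which $T^n-1$ has $n$ distinct roots. In $R=K[x,y,z]$ put
\[
f=y^n-z^n,\qquad g=z^n-x^n,\qquad h=x^n-y^n.
\]
The \emph{Fermat ideal} $I=(xf,yg,zh)$ is the homogeneous ideal of $n^2+3$ distinct points of $\mathbf P^2$ \cite[Proposition 2.1]{HS}. These are the $n^2$ points $[\zeta:\xi:1]$ with $\zeta^n=\xi^n=1$, whose ideal is $P=(f,g)$, and the three coordinate points, whose ideals are
\[
\fa=(y,z),\qquad \fb=(z,x),\qquad \fc=(x,y).
\]

Fermat ideals became known through the failure of the containment $I^{(3)}\subseteq I^2$ for $n\ge3$ \cite{DST,HS}. This note concerns the \emph{symbolic Rees algebra} $\srees(I)=\bigoplus_{m\ge0}I^{(m)}t^m$. Nagata \cite{Na} showed that such an algebra need not be Noetherian for a set of points in the plane; see \cite{GS} for a survey. For Fermat ideals it is Noetherian. This was proved by Harbourne and Seceleanu \cite{HS} for $n=3$, and by Nagel and Seceleanu \cite{NS} for all $n\ge3$. The proof in \cite{NS} constructs Hilbert--Burch matrices recursively, identifies their ideals of minors by a multiplicity count, and deduces $I^{(nk)}=(I^{(n)})^k$ from the resulting lists of generators.

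Two later proofs avoid these matrices. Kai and Nishida \cite{KN} apply an extension of Huneke's criterion for finite generation \cite{Hu} to a pair of polynomials, one of which is inhomogeneous for $n\ge4$. D'Cruz, Mandal and Verma \cite{DMV} prove a multiplicity criterion of the same type and verify it for a similar pair. Neither argument addresses the equality $I^{(nk)}=(I^{(n)})^k$. For $n=2$, finite generation follows from a theorem on Cox rings of rational surfaces \cite{TVV}, as noted in \cite{KN}.

We prove directly that, for $n\geq3$,
\[
I^{(nk)}=\bigl[P^{\,n-3}\,(P\cap\fa^n)(P\cap\fb^n)(P\cap\fc^n)\bigr]^k .
\]
The argument needs no criterion for finite generation, no multiplicities and no resolutions. Its main point is that a monic polynomial is a nonzerodivisor. The idea of passing through fat point ideals with unequal multiplicities, one factor $f$, $g$ or $h$ at a time, is taken from \cite[Theorem 3.7]{NS}. What we add is the product form of the statement and its direct proof.

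Section \ref{sec:product} establishes the product formula, and Section \ref{sec:noeth} deduces the two results of Nagel and Seceleanu. These two sections contain the whole proof for $n\ge3$. Section \ref{sec:two} gives a self-contained argument for $n=2$. As an application, Section \ref{sec:res} recovers the minimal generators and resolutions found in \cite{NS}.

\section{Symbolic powers of Fermat ideals as products}\label{sec:product}

Since $f+g+h=0$, any two of $f,g,h$ generate $P$. The substitution $x\mapsto y\mapsto z\mapsto x$ preserves $P$ and permutes the triples $(f,g,h)$ and $(\fa,\fb,\fc)$ cyclically. We refer to it as the \emph{cyclic symmetry}.

The symbolic power $I^{(m)}$ is the intersection of the $m$-th powers of the ideals of the $n^2+3$ points. As $f,g$ is a regular sequence, each $P^i/P^{i+1}$ is a free $R/P$-module \cite[Theorem 1.1.8]{BH}. So $P^m$ has no embedded primes, and it is the intersection of the $m$-th powers of the ideals of its $n^2$ points. For integers $m,p,q,r$ we put
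\[
J(m;p,q,r)=P^m\cap\fa^p\cap\fb^q\cap\fc^r,
\]
where a power with exponent at most $0$ means $R$. Thus $I^{(m)}=J(m;m,m,m)$.

\begin{lem}\label{lem:cancel}
For $F\in R$ the following statements, and their images under the cyclic symmetry, hold.
\begin{enumerate}
\item $fF\in J(m;p,q,r)$ if and only if $F\in J(m-1;p-n,q,r)$.
\item $xF\in J(m;p,q,r)$ if and only if $F\in J(m;p,q-1,r-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
The \emph{order} of a nonzero polynomial at a point with ideal $\fp$ is the largest $e$ such that the polynomial lies in $\fp^e$. It is additive on products, because $\fp$ is generated by two variables after a linear change of coordinates. The form $f=\prod_{\xi^n=1}(y-\xi z)$ has order $1$ at each of the $n^2$ points, order $n$ at $[1:0:0]$, and order $0$ at the other two points. The form $x$ has order $1$ at $[0:1:0]$ and $[0:0:1]$, and order $0$ at the remaining points.
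\end{proof}

The factors in our formula are $P$ and the three ideals
\[
A=P\cap\fa^n,\qquad B=P\cap\fb^n,\qquad C=P\cap\fc^n.
\]
Note that $f\in A$, $g\in B$ and $h\in C$.

\begin{thm}\label{thm:product}
Let $s,p,q,r\ge0$ be integers and put $m=s+p+q+r$. Then
\[
J(m;np,nq,nr)=P^sA^pB^qC^r .
\]
\end{thm}

\begin{proof}
The right side is clearly contained in the left. We prove the converse by induction on $p+q+r$, the case $p=q=r=0$ being trivial. By the cyclic symmetry we may assume $p\ge1$.

Let $F\in J(m;np,nq,nr)$ and put $w=g^qh^{m-q}$. Modulo $f$ we have $g\equiv-h$, so $P^m\subseteq(f,w)$. Hence we can write
\[
F=wG+fF'\qquad\text{with } G,F'\in R.
\]
Since $F\in\fa^{np}$, the product $wG$ vanishes in $R/((f)+\fa^{np})$. This ring is a polynomial ring in $x$ over a quotient of $K[y,z]$, and $\pm w$ is monic in $x$. So $w$ is a nonzerodivisor there, and $G\in(f)+\fa^{np}$. After changing $F'$, we may assume $G\in\fa^{np}$. Then
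\[
wG\in h^s\,(h\fa^n)^p\,g^q\,h^r\subseteq P^sA^pB^qC^r .
\]
In particular, $fF'=F-wG$ lies in $J(m;np,nq,nr)$. Lemma \ref{lem:cancel}(1) and the induction hypothesis give
\[
F'\in J(m-1;n(p-1),nq,nr)=P^sA^{p-1}B^qC^r .
\]
As $f\in A$, both $wG$ and $fF'$ lie in $P^sA^pB^qC^r$, and so does $F$.
\end{proof}

\begin{rem}
Splitting an ideal into its restriction to a curve and a residual ideal is a classical device. In the form of basic double links it is applied to fat points in \cite{GMS} and to symbolic powers in \cite{GHMN}.
\end{rem}

\section{The Noetherian property for $n\ge3$}\label{sec:noeth}

We can now prove \cite[Proposition 4.1 and Theorem 4.3]{NS}.

\begin{prop}\label{prop:veronese}
If $n\ge3$, then $I^{(nk)}=(I^{(n)})^k$ for all $k\ge1$.
\end{prop}

\begin{proof}
Theorem \ref{thm:product} with $s=(n-3)k$ and $p=q=r=k$ gives $I^{(nk)}=(P^{n-3}ABC)^k$. The case $k=1$ says that $P^{n-3}ABC=I^{(n)}$.
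\end{proof}

The passage from a Veronese subalgebra to the whole algebra is standard (compare \cite[Theorem 1.3]{Sch}), and we include the argument.

\begin{thm}\label{thm:noeth}
If $n\ge3$, then $\srees(I)$ is a finitely generated $R$-algebra, hence Noetherian.
\end{thm}

\begin{proof}
For $0\le j<n$ put $V_j=\bigoplus_{k\ge0}I^{(nk+j)}t^{nk+j}$. By Proposition \ref{prop:veronese}, $V_0=R[I^{(n)}t^n]$ is a finitely generated $R$-algebra, so it is Noetherian. Since $I^{(nk+j)}\subseteq I^{(nk)}$, multiplication by $t^{-j}$ identifies the $V_0$-module $V_j$ with an ideal of $V_0$. Therefore $\srees(I)=V_0\oplus\dots\oplus V_{n-1}$ is a finitely generated $V_0$-module.
\end{proof}

\begin{rem}\label{rem:two}
Proposition \ref{prop:veronese} is false for $n=2$. In that case each of the six lines dividing $fgh$ contains three of the points. By B\'ezout's theorem, $I^{(2)}$ contains no nonzero form of degree less than $6$. Hence the form $x^2f^2gh\in I^{(4)}$, which has degree $10$, is not in $(I^{(2)})^2$.
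\end{rem}

\section{A spanning set for symbolic powers and the case $n=2$}\label{sec:two}

To reach $n=2$ we allow division by $x,y,z$ as well as by $f,g,h$. The argument is valid for every $n$, and it uses only Lemma \ref{lem:cancel} from the previous sections.

\begin{defn}
A \emph{word} is a product $x^{a_1}y^{a_2}z^{a_3}f^{b_1}g^{b_2}h^{b_3}$ with nonnegative exponents.
\end{defn}

\begin{prop}\label{prop:words}
Each ideal $J=J(m;p,q,r)$ is spanned over $K$ by the words it contains.
\end{prop}

\begin{proof}
Put $X=x^n$, $Y=y^n$, $Z=z^n$. Grade $R$ by the total degree together with the three exponents modulo $n$. The elements $x,y,z,f,g,h$ are homogeneous for this grading, hence so is $J$. Thus $J$ is spanned by elements that are a monomial times a form in $X,Y,Z$.

By Lemma \ref{lem:cancel}, cancelling a word from an element of $J$ merely changes the four indices, and multiplying back carries the new ideal into $J$. It therefore suffices to prove the following, for all choices of indices at once: a nonzero form $F\in K[X,Y,Z]$ that lies in $J$ is a linear combination of words in $J$. We use induction on the degree $d$ of $F$ in $X,Y,Z$, the case $d=0$ being clear. The orders of $F$ at the coordinate points are multiples of $n$. After shrinking $J$ and renaming the indices, we may assume that $J=J(m;np,nq,nr)$ with $m,p,q,r\ge0$.

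Suppose first that $d<q+r$. Every monomial $X^iY^jZ^k$ of $F$ satisfies $i+k\ge q$ and $i+j\ge r$, whence $i\ge q+r-d>0$. So we can cancel $X$ and apply the induction hypothesis.

Suppose now that $d\ge q+r$. As $K[X,Y,Z]=K[f,g,Y]$, there are $c_i\in K$ with
\[
F\equiv\sum_{i=0}^d c_i\,g^iY^{d-i}\pmod{fK[X,Y,Z]}.
\]
Setting $z=y$ sends $f$ to $0$, $P$ to $(y^n-x^n)$, and $\fa$ to $(y)$. Hence $\sum_i c_i(y^n-x^n)^iy^{n(d-i)}$ is divisible by $(y^n-x^n)^m$ and by $y^{np}$. Considering the smallest and the largest $i$ with $c_i\neq0$, we find that every such $i$ satisfies $i\ge m$ and $d-i\ge p$.

For each such $i$, split the $d$ factors of $g^iY^{d-i}$ into a group of $q$ and a group of $d-q\ge r$. In the first group replace each $Y$ by $Z$, and in the second replace each $g$ by $-h$. The result $W_i$ is a word up to sign, and $W_i\equiv g^iY^{d-i}$ modulo $fK[X,Y,Z]$. It has $i$ factors in $P$ and $d-i$ factors in $\fa^n$. Moreover, the factors of the first group lie in $\fb^n$ and those of the second lie in $\fc^n$. So $W_i\in J$. Therefore $F-\sum c_iW_i$ lies in $J$ and equals $fF'$, where $F'$ is zero or a form of degree $d-1$ in $X,Y,Z$. Cancel $f$ and apply the induction hypothesis.
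\end{proof}

\begin{thm}\label{thm:all}
The algebra $\srees(I)$ is Noetherian for every $n\ge2$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:cancel}, the word $W=x^{a_1}y^{a_2}z^{a_3}f^{b_1}g^{b_2}h^{b_3}$ lies in $I^{(m)}$ exactly when
\[
b_1+b_2+b_3\ge m,\quad a_2+a_3+nb_1\ge m,\quad a_3+a_1+nb_2\ge m,\quad a_1+a_2+nb_3\ge m .
\]
Gordan's lemma \cite[Proposition 6.1.2]{BH} says that the lattice points of a rational polyhedral cone form a finitely generated monoid. So the solutions $(a_1,a_2,a_3,b_1,b_2,b_3,m)\in\mathbb Z_{\ge0}^7$ of these inequalities form such a monoid. The map sending a solution to $Wt^m$ turns sums into products, and its image spans $\srees(I)$ by Proposition \ref{prop:words}. Hence $\srees(I)$ is a finitely generated $K$-algebra.
\end{proof}

\begin{rem}
The map $[x:y:z]\mapsto[x^n:y^n:z^n]$ sends the Fermat configuration to four points in general position. Proposition \ref{prop:words} is modelled on the fact that the Cox ring of the blow-up of $\mathbf P^2$ at four such points is generated by its ten exceptional curves \cite[Theorem 3.2]{BP}. Gordan's lemma is used here as it is for monomial ideals in \cite{HHT}.
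\end{rem}

\section{Minimal generators and resolutions}\label{sec:res}

The induction step in the proof of Theorem \ref{thm:product} also determines the homological data of the ideals involved.

\begin{prop}\label{prop:res}
Let $J=J(m;np,nq,nr)$ be as in Theorem \ref{thm:product}. Write $\Lambda$ for the list $1,\dots,p,\ 1,\dots,q,\ 1,\dots,r$, with repetitions kept.
\begin{enumerate}
\item The minimal graded free resolution of $J$ has the form
\[
0\to
\begin{matrix}R(-nm-n)^{s}\\ \oplus\\ \bigoplus_{\ell\in\Lambda}R(-nm-n\ell-1)^n\end{matrix}
\to
\begin{matrix}R(-nm)^{s+1}\\ \oplus\\ \bigoplus_{\ell\in\Lambda}R(-nm-n\ell)^n\end{matrix}
\to J\to0 .
\]
\item The ideal $J$ is minimally generated by the forms $f^{p+i}g^{q+s-i}h^r$ with $0\le i\le s$, the forms
\[
f^{p-\ell}g^{\alpha}h^{\beta}\,y^{n\ell-i}z^i\qquad(1\le\ell\le p,\ \ 0\le i<n),
\]
and the two families obtained from the latter by permuting $(x,y,z)$, $(f,g,h)$ and $(p,q,r)$ cyclically. For each $\ell$, one pair $\alpha\ge q$, $\beta\ge r$ with $\alpha+\beta=m-p+\ell$ is chosen arbitrarily, and likewise in the other two families.
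\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $p+q+r$. If this sum is zero, then $J=P^s$ is a power of a complete intersection of height two, and both claims are standard. Otherwise we may assume $p\ge1$. Put $J'=J(m-1;n(p-1),nq,nr)$ and $M=\fa^{np}\cdot R/(f)$. Lemma \ref{lem:cancel} gives $J\cap(f)=fJ'$. The proof of Theorem \ref{thm:product} shows that the image of $J$ in $R/(f)$ is $wM$, where $w=g^qh^{m-q}$. As $w$ is a nonzerodivisor modulo $f$, we obtain an exact sequence
\begin{equation}\label{eq:ses}
0\to J'(-n)\xrightarrow{\ f\ }J\to M(-nm)\to0 .
\end{equation}

The ring $R/(f)$ is free over $K[x,y]$ with basis $1,z,\dots,z^{n-1}$. Hence $M$ is free over $K[x,y]$ with basis $u_i=y^{np-i}z^i$ for $0\le i<n$. Multiplication by $z$ is given by $zu_i=yu_{i+1}$, where $u_n=u_0$. These $n$ relations therefore present $M$ over $R$. Their determinant is $z^n-y^n\ne0$, so we have a resolution
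\[
0\to R(-np-1)^n\to R(-np)^n\to M\to0 .
\]
The horseshoe lemma, applied to \eqref{eq:ses}, yields a resolution of $J$ of the stated form. The relations coming from $J'$ have no unit coefficients, by induction. Neither do the new ones, since their degree is $1$ modulo $n$, whereas every generator has degree divisible by $n$. This proves (1).

For (2), the $n$ forms $g^\alpha h^\beta y^{np-i}z^i$ with $\ell=p$ lie in $J$ and are congruent to $\pm wu_i$ modulo $f$. So they generate $J/fJ'$. The remaining forms are $f$ times a list of the same kind for $J'$, so they generate $fJ'$. By (1), the total number of forms is the minimal number of generators of $J$.
\end{proof}

\begin{rem}
Let $n\ge3$ and $s=(n-3)k$. Part (1) contains the resolutions of \cite[Theorem 3.7]{NS}. With $p=q=r=k$ and $\beta=k+\ell(n-3)$, part (2) is the list of generators of $I^{(nk)}$ in \cite[Theorem 3.6]{NS}.
\end{rem}

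\end{document}
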